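\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\bD}{\mathbf D}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bS}{\mathbf S}
\newcommand{\bM}{\mathbf M^{\ell}_{\lambda,i}}
\newcommand{\bR}{\mathbf R^{\ell}_{\lambda,i}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[The Pieri formula for higher level Demazure modules]{A short proof of the Pieri formula for higher level Demazure modules}
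\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kus and Rappel found a multiplicity free Demazure flag in the fusion product of a stable Demazure module for $\widehat{\mathfrak{sl}}_{n+1}$ with a fundamental module. We give a short proof of this Pieri formula that uses no crystals and no case analysis of root configurations. The same argument gives a presentation of the fusion product and a recursion for numerical multiplicities. These last two statements need corrections to their original form. We prove the corrected statements and show by counterexamples that the original ones fail.
\end{abstract}
\maketitle

\section{Introduction}

For $\lie g=\lie{sl}_{n+1}$, the classical Pieri rule says that $V(\lambda)\otimes V(\varpi_i)$ is the sum of the modules $V(\lambda+\nu)$, where $\nu$ runs over the weights of $V(\varpi_i)$ that keep $\lambda+\nu$ dominant. The fusion product of Feigin and Loktev \cite{FeL} turns this tensor product into a graded module for the current algebra $\lie g[t]$. Fourier \cite{F} described that module by generators and relations.

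The stable Demazure modules $\bD^\ell_\lambda$ are graded $\lie g[t]$-modules which reduce to $V(\lambda)$ when the level $\ell$ is large. By a theorem of Naoi \cite{N}, each $\bD^1_\lambda$ has a flag whose quotients are Demazure modules of level $\ell$. In rank one, a Pieri rule for Demazure modules leads to recursions for the multiplicities in such flags \cite{BCSV}.

Kus and Rappel \cite[Theorem 4]{KR} treated arbitrary rank. Their theorem has three parts: an explicit multiplicity free level $\ell$ flag of $\bD^\ell_\lambda*V(\varpi_i)$, a presentation of this module, and a recursion for the generating series of numerical multiplicities. They obtain a lower bound from Kirillov--Reshetikhin crystals, a computation of socles and the Steinberg type decomposition of \cite{CSVW}. The upper bound comes from a partial order on roots and a long analysis of cases. We know of no other proof.

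We replace both halves. The lower bound becomes an identity between Demazure operators. For the upper bound we give a vector of weight $\mu$ and degree $k$ the \emph{energy} $(\lambda,\mu)+k\ell$, and we order the generators of the flag by energy. The relations that these generators must satisfy all follow from one observation. In the loop module of $V(\varpi_i)$, the currents of non-negative energy generate a subspace that is stable under all \emph{loops} of non-negative energy. The only substantial results we quote are the Demazure character formula and the Chari--Venkatesh presentation of $\bD^\ell_\lambda$, which \cite{KR} takes as the definition.

We prove the first part of the theorem exactly as stated in \cite{KR}. The second and third parts are false as printed in the March 2023 preprint, to which all our references apply. The presentation lacks two families of relations, one of its relations lacks a term, and the recursion lacks a boundary term. We prove both parts with these repairs, for all $\lambda$, $\ell$ and $i$, and give a counterexample for each of the four defects.

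Several ideas are borrowed. That Demazure operators commute with multiplication by $\lie g$-characters was exploited by Fourier and Littelmann \cite[Lemmas 2, 6 and 7]{FL1}. Our model of the fusion product is a one-variable version of the global modules of Dumanski and Feigin \cite{DF}. Filtering a tensor product by filtering one factor over a subalgebra goes back to the work of Bernstein, Gelfand and Gelfand on Verma modules \cite{BGG}. The plan of matching an upper bound with a dimension count, most of the relations, and the way the recursion is derived are from \cite{KR}.

\textit{Plan of the paper:} Section~\ref{s2} fixes notation. Section~\ref{s3} recalls Demazure modules and proves the Pieri formula for ungraded characters. Section~\ref{s4} states the main theorem and derives the recursion. Section~\ref{s5} gives a criterion for the existence of a filtration, which Section~\ref{s6} applies twice to finish the proof. Section~\ref{s7} contains the comparison with \cite{KR} and the counterexamples; the proof does not depend on it.

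\section{Preliminaries}\label{s2}

\subsection{} Let $\lie g=\lie{sl}_{n+1}=\lie n^-\oplus\lie h\oplus\lie n^+$ and $\lie b=\lie h\oplus \lie n^+$. The set $R^+$ of positive roots consists of the $\alpha_{r,p}=\epsilon_r-\epsilon_{p+1}$ with $1\le r\le p\le n$. The root vectors are $x^+_{\alpha_{r,p}}=E_{r,p+1}$ and $x^-_{\alpha_{r,p}}=E_{p+1,r}$. We put $\alpha_r=\alpha_{r,r}$ and $\theta=\alpha_{1,n}$, and normalize the invariant form by $(\theta,\theta)=2$. The symbols $P$, $P^+$, $Q^+$, $W$ and $w_0$ have their usual meaning.

Fix $\lambda\in P^+$, $\ell\ge1$ and $1\le i\le n$. Let $V=V(\varpi_i)=\bigwedge^i\C^{n+1}$, with highest weight vector $v_i=e_1\wedge\dots\wedge e_i$. Its weights form the orbit $W\varpi_i$, have multiplicity one, and pair with every root to $0$ or $\pm1$. For $f\in V$ of weight $\nu$ and $\alpha\in R^+$ we have
\begin{equation}\label{minus}
x^-_\alpha f=0\ \text{ if }(\nu,\alpha)\le0,\qquad x^-_\alpha x^+_\alpha f=f\ \text{ if }(\nu,\alpha)=-1,\qquad (x^-_\alpha)^2f=0.
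\end{equation}

\subsection{} For $\alpha\in R^+$ write $(\lambda,\alpha)=(s_\alpha-1)\ell+m_\alpha$ with $1\le m_\alpha\le\ell$, so that $s_\alpha=\lceil(\lambda,\alpha)/\ell\rceil$. Set
$$y_\alpha=x^-_\alpha\otimes t^{s_\alpha},\qquad Y_\alpha=x^-_\alpha\otimes t^{s_\alpha-1}.$$
Statements involving $Y_\alpha$ are made only when $s_\alpha\ge1$. We need the sets
$$R_i^+=\{\alpha\in R^+:(\varpi_i,\alpha)=1\},\qquad R^+_{\lambda,i}=\{\alpha\in R_i^+:(\lambda,\alpha)\notin\ell\Z\},$$
$$\bR=\{\nu\in W\varpi_i:\ (\nu,\alpha)\ge0\text{ for all }\alpha\in R^+\text{ with }(\lambda,\alpha)\in\ell\Z\}.$$
Note that $\lambda+\nu\in P^+$ for $\nu\in\bR$, and that $\mathbf R^1_{\lambda,i}=\{\varpi_i\}$.

The elements $x^-_\alpha\otimes t^k$ with $\alpha\in R_i^+$ commute with each other. For a tuple $\ba=(\alpha_{r_1,p_1},\dots,\alpha_{r_k,p_k})$ of roots in $R^+_i$, let $X_{\ba}$ be the product of the corresponding $y_\alpha$ and let $s_{\ba}$ be the sum of the corresponding $s_\alpha$. For a permutation $\kappa$ of $\{1,\dots,k\}$ put
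$$\kappa(\ba)=(\alpha_{r_{\kappa(1)},p_1},\dots,\alpha_{r_{\kappa(k)},p_k}),\qquad s^{\min}_{\ba}=\min_\kappa s_{\kappa(\ba)}.$$

A \emph{decomposition} of $\nu=\sum_{j\in K}\epsilon_j\in W\varpi_i$ is a tuple $\ba$ of pairwise orthogonal roots in $R_i^+$ with sum $\varpi_i-\nu$. Up to order, it is a matching of $\{1,\dots,i\}\setminus K$ with $K\setminus\{1,\dots,i\}$, and the other decompositions are the $\kappa(\ba)$. Hence
$$d(\nu):=s^{\min}_{\ba}$$
depends only on $\nu$. In \cite{KR} this number is written $s_{\mathbf o(\mu)}$, with $\mu=\varpi_i-\nu$.

\subsection{} The affine algebra $\widehat{\lie g}$ has simple roots $\alpha_0=\delta-\theta,\alpha_1,\dots,\alpha_n$ and Weyl group $W^{\rm aff}=\langle\mathbf s_0,\dots,\mathbf s_n\rangle$. We take affine weights modulo $\delta$, so the weight lattice is $\widehat P=P\oplus\Z\Lambda_0$. Weights pair with real roots by
$$(\mu+c\Lambda_0,\alpha+k\delta)=(\mu,\alpha)+kc.$$
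The group $W^{\rm aff}$ acts on $P\subset\widehat P$ through $W$. Every weight of level $c>0$ is conjugate to a dominant weight.

\subsection{} Let $\bU=\bigoplus_k\bU_k$ be the enveloping algebra of $\lie g[t]$, graded by the degree in $t$. For a finite-dimensional graded $\lie g[t]$-module $L=\bigoplus_k L[k]$, we write $\ch L$ for the $\lie h$-character and $\ch_{\rm gr}L=\sum_kq^k\ch L[k]$. The module $\tau_pL$ is $L$ with all degrees raised by $p$. For $c\in\C$ let $L_c$ be the pull-back of $L$ under $t\mapsto t+c$. We regard $V$ as a graded module in degree $0$.

Let $L,L'$ be two such modules, with cyclic vectors $v,v'$, and let $z_1\ne z_2$. Then $v\otimes v'$ generates $L_{z_1}\otimes L'_{z_2}$ \cite[Proposition 1.4]{FeL}. The \emph{fusion product} $L*L'$ is the graded module associated with the filtration by the subspaces $\sum_{j\le k}\bU_j(v\otimes v')$. Its dimension is $\dim L\cdot\dim L'$.

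\section{Demazure modules and their characters}\label{s3}

\subsection{} For $\mu\in P^+$, the \emph{stable Demazure module} $\bD^\ell_\mu$ is the $\lie g[t]$-module generated by an extremal vector $v$ of weight $\mu+\ell\Lambda_0$ in an irreducible integrable highest weight $\widehat{\lie g}$-module. It is finite-dimensional and graded, with $v$ in degree $0$. The following presentation is \cite[Section 2.3]{FL2} together with \cite[Theorem 2]{CV}; see also \cite[Sections 3.1 and 3.3]{CSVW}.

\begin{thm}\label{pres}
For $h\in\lie h$, $\gamma\in R^+$ and $k\ge0$ we have
\begin{gather}
\lie n^+[t]v=0,\qquad (h\otimes t^k)v=\delta_{k,0}\,\mu(h)v,\label{hw}\\
(x^-_\gamma\otimes t^k)^{\max\{0,(\mu,\gamma)-k\ell\}+1}v=0,\label{dem}
\end{gather}
and no exponent in \eqref{dem} can be lowered. The module $\bD^\ell_\mu$ is defined by \eqref{hw} and those relations \eqref{dem} in which $k=0$ or $(\mu,\gamma)-k\ell<\ell$.\qed
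\end{thm}

In a finite-dimensional module, the relations \eqref{dem} with $k=0$ follow from \eqref{hw}.

The characters $\ch\bD^\ell_\mu$ are unitriangular with respect to the irreducible characters, so there is a unique expansion
$$\ch\bD^1_\xi=\sum_{\mu\in P^+}[\bD^1_\xi:\bD^\ell_\mu]\ch\bD^\ell_\mu.$$
Only weights with $\xi-\mu\in Q^+$ occur. The coefficients are the \emph{numerical multiplicities} of Naoi's flags. With $\mathbf x^{\sum k_j\alpha_j}=\prod_j x_j^{k_j}$, their generating series is
$$\mathbf A^{1\to\ell}_\mu=\sum_{\xi\in P^+}[\bD^1_\xi:\bD^\ell_\mu]\,\mathbf x^{\xi-\mu}.$$
Let $\mathbf B^{1\to\ell}_{\mu,i}$ be the part of this sum in which $(\xi,\alpha_i)=0$.

\subsection{} The Demazure operators on $\Z[\widehat P]$ are
$$\Delta_j(g)=\frac{g-e^{-\alpha_j}\mathbf s_j(g)}{1-e^{-\alpha_j}},\qquad 0\le j\le n.$$
Clearly $\Delta_j$ commutes with multiplication by $\mathbf s_j$-invariant elements. For a reduced expression $w=\mathbf s_{j_1}\cdots\mathbf s_{j_r}$, the product $\Delta_w=\Delta_{j_1}\cdots\Delta_{j_r}$ depends only on $w$. We use the character formula of Kumar and Mathieu \cite[Chapter VIII]{K} in the following form.

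\begin{thm}\label{dcf}
Let $\mu\in P^+$, let $\Lambda\in\widehat P$ be dominant, and let $w\in W^{\rm aff}$ be any element with $w\Lambda=w_0\mu+\ell\Lambda_0$. Then $\Delta_w(e^\Lambda)=e^{\ell\Lambda_0}\ch\bD^\ell_\mu$.\qed
\end{thm}

\subsection{}\label{char} The ungraded Pieri formula follows by taking $w$ as long as possible.

\begin{prop}
We have $\ch\bD^\ell_\lambda\cdot\ch V=\sum_{\nu\in\bR}\ch\bD^\ell_{\lambda+\nu}$.
\end{prop}

\begin{proof}
Write $w_0\lambda+\ell\Lambda_0=w\Lambda$ with $\Lambda$ dominant, and let $J=\{j:(\Lambda,\alpha_j)=0\}$. The real roots orthogonal to $\Lambda$ form a finite root system $R_J$ with base $\{\alpha_j\}_{j\in J}$. Let $W_J$ be its Weyl group and $w_J$ the longest element of $W_J$. Choose $w$ longest in its coset $wW_J$. Then $w=w'w_J$ with lengths adding, and $w$ sends $R_J^+$ to negative roots.

Each $W_J$-orbit in $W\varpi_i$ contains exactly one weight $\chi$ that is dominant for $R_J$. This weight is minuscule or trivial on each component of $R_J$, so the Weyl character $\Delta_{w_J}(e^\chi)$ is the orbit sum. Now $\ch V$ is $W^{\rm aff}$-invariant and $e^\Lambda$ is $W_J$-invariant. Theorem~\ref{dcf}, applied to $w'$, therefore gives
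\begin{equation}\label{ops}
e^{\ell\Lambda_0}\ch\bD^\ell_\lambda\cdot\ch V=\Delta_{w'}(e^\Lambda\ch V)=\sum_\chi\Delta_{w'}\Delta_{w_J}(e^{\Lambda+\chi})=\sum_\chi\Delta_w(e^{\Lambda+\chi}).
\end{equation}
Each $\Lambda+\chi$ is dominant, since $(\chi,\alpha_j)\ge-1$ for $j\notin J$.

The element $w$ maps $R_J^+$ onto the set of negative real roots orthogonal to $w_0\lambda+\ell\Lambda_0$. These are the roots $w_0\alpha-k\delta$ with $\alpha\in R^+$ and $(\lambda,\alpha)=k\ell$. Hence $\chi\in W\varpi_i$ is dominant for $R_J$ if and only if $\nu=w_0w\chi$ lies in $\bR$. Since $w(\Lambda+\chi)=w_0(\lambda+\nu)+\ell\Lambda_0$, Theorem~\ref{dcf} identifies the corresponding term of \eqref{ops} with $e^{\ell\Lambda_0}\ch\bD^\ell_{\lambda+\nu}$.
\end{proof}

\section{The main results}\label{s4}

\subsection{} We begin with the corrected list of relations. It is compared with the original list in Section~\ref{compare}.

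\begin{defn}
Let $\bM$ be the quotient of $\bD^1_{\lambda+\varpi_i}$ defined by the following relations on the generator $u$. For all tuples $\ba$ of roots in $R_i^+$,
\begin{equation}\tag{M1}\label{M1}
X_{\ba}u=0\ \text{ if }s_{\ba}\ne s_{\ba}^{\min},\qquad X_{\ba}u=\sgn(\kappa)X_{\kappa(\ba)}u\ \text{ if }s_{\ba}=s_{\kappa(\ba)}.
\end{equation}
For $\gamma\in R^+$,
\begin{equation}\tag{M2}\label{M2}
(x^-_\gamma\otimes t^{s_\gamma+(\varpi_i,\gamma)})u=0,\qquad Y_\gamma^{m_\gamma+1+(\varpi_i,\gamma)}u=0.
\end{equation}
For $\alpha\in R^+_{\lambda,i}$ and $\gamma\in R_i^+$ with $(\alpha,\gamma)>0$,
\begin{equation}\tag{M3}\label{M3}
Y_\gamma^{m_\gamma+2-(\alpha,\gamma)}y_\alpha u=0.
\end{equation}
For $\alpha,\beta\in R^+_{\lambda,i}$ and $\gamma,\eta\in R_i^+$ with $\alpha+\beta=\gamma+\eta$ and $s_\alpha+s_\beta<s_\gamma+s_\eta$,
\begin{equation}\tag{M4}\label{M4}
(m_\gamma+1)Y_\gamma^{m_\gamma}y_\alpha y_\beta u+Y_\gamma^{m_\gamma+1}y_\eta u=0.
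\end{equation}
\end{defn}

Since $\lceil x\rceil+\lceil y\rceil-\lceil x+y\rceil\in\{0,1\}$, we have $s_\gamma+s_\eta=s_\alpha+s_\beta+1$ in \eqref{M4}. So all relations are homogeneous, and $\bM$ is graded.

\subsection{} The following is \cite[Theorem 4]{KR}, with parts (2) and (3) corrected.

\begin{thm}\label{main}
Let $\lambda\in P^+$, $\ell\ge1$ and $1\le i\le n$.
\begin{enumerate}
\item Up to isomorphism, $\bD^\ell_\lambda*V(\varpi_i)$ does not depend on $z_1,z_2$. It has a filtration whose successive quotients are the modules $\tau_{d(\nu)}\bD^\ell_{\lambda+\nu}$, one for each $\nu\in\bR$. Consequently
$$\ch_{\rm gr}\big(\bD^\ell_\lambda*V(\varpi_i)\big)=\sum_{\nu\in\bR}q^{d(\nu)}\ch_{\rm gr}\bD^\ell_{\lambda+\nu}.$$
\item The graded modules $\bM$ and $\bD^\ell_\lambda*V(\varpi_i)$ are isomorphic.
\item The generating series satisfy
$$\mathbf A^{1\to\ell}_{\lambda+\varpi_i}=\mathbf B^{1\to\ell}_{\lambda+\varpi_i,i}+\sum_{\substack{\mu\in P^+\\ \lambda+\varpi_i-\mu\in\mathbf R^\ell_{\mu,i}}}\mathbf x^{\mu-\lambda}\,\mathbf A^{1\to\ell}_\mu.$$
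\end{enumerate}
\end{thm}

For parts (1) and (2), we show that both modules are filtered by quotients of the $\tau_{d(\nu)}\bD^\ell_{\lambda+\nu}$, and then count dimensions with Proposition~\ref{char}.

\begin{rem}
The boundary term in part (3) is zero for $n=1$. In any rank it does not affect the coefficient of $\mathbf x^\beta$ when $\lambda+\beta$ is dominant.
\end{rem}

\begin{example}
Let $n=2$, $i=1$, $\ell=3$ and $\lambda=2\varpi_1+4\varpi_2$. The weight $\epsilon_3$ is excluded because $(\lambda,\theta)=6$. The flag has the two quotients $\bD^3_{3\varpi_1+4\varpi_2}$ and $\tau_1\bD^3_{\varpi_1+5\varpi_2}$.
\end{example}

\subsection{} We prove part (3). For $\xi\in P^+$, Proposition~\ref{char} at level one gives $\ch\bD^1_{\xi+\varpi_i}=\ch\bD^1_\xi\cdot\ch V$. Expand both sides in level $\ell$ characters, using the same proposition at level $\ell$. This gives
$$[\bD^1_{\xi+\varpi_i}:\bD^\ell_{\lambda+\varpi_i}]=\sum_\mu[\bD^1_\xi:\bD^\ell_\mu],$$
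with $\mu$ ranging as in the theorem. Multiply by $\mathbf x^{\xi-\lambda}$ and sum over $\xi\in P^+$. The right side becomes $\sum_\mu\mathbf x^{\mu-\lambda}\mathbf A^{1\to\ell}_\mu$. The weights $\xi+\varpi_i$ are exactly the dominant weights not orthogonal to $\alpha_i$, so the left side becomes $\mathbf A^{1\to\ell}_{\lambda+\varpi_i}-\mathbf B^{1\to\ell}_{\lambda+\varpi_i,i}$.\qed

\section{The energy filtration}\label{s5}

\subsection{}\label{lattice} The \emph{energy} of a vector of weight $\mu$ and degree $k$, in $\lie g[t^{\pm1}]$ or in a graded module, is $(\lambda,\mu)+k\ell$. Energies add under brackets and under the action. For example, $Y_\gamma$ has energy $-m_\gamma$. Let $\lie p\subset\lie g[t^{\pm1}]$ be the subalgebra spanned by the vectors of non-negative energy, and put
$$\lie a=\lie p\cap\lie g[t]=\lie b[t]\oplus\bigoplus_{\gamma\in R^+}x^-_\gamma\otimes t^{s_\gamma}\C[t].$$
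From now on $v$ is the generator of $\bD^\ell_\lambda$. By Theorem~\ref{pres}, the line $\C v$ is an $\lie a$-module.

Let $x\otimes t^k$ act on $V[z^{\pm1}]$ as $z^kx$, where $z$ has degree one, and set
$$N=\bU(\lie a)v_i\subset V[z].$$
We have $zN\subset N$, because $zv_i\in(\lie h\otimes t)v_i$. Define the graded $\lie a$-module
$$\bS=\C v\otimes N/zN.$$
It is generated by the class $b$ of $v\otimes v_i$.

\begin{lem}\leavevmode
\begin{enumerate}
\item The space $N$ is stable under $\lie p$.
\item For each $\nu\in W\varpi_i$ choose a decomposition $\ba$ with $s_{\ba}=d(\nu)$, and put $b_\nu=X_{\ba}b$. These vectors form a basis of $\bS$, and $b_\nu$ has weight $\lambda+\nu$ and degree $d(\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $\lambda$ is dominant, the elements of $\lie p$ of negative degree lie in $\lie n^+[t^{-1}]$, so they kill $v_i$. By the PBW theorem, $\bU(\lie p)v_i=\bU(\lie a)v_i$.

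(2) The space $\C[z]v_i$ is stable under $\lie b[t]$ and is killed by $x^-_\gamma\otimes t^k$ for $\gamma\notin R_i^+$. By the PBW theorem, the vectors $X_{\ba}v_i$ span $N$ over $\C[z]$. Such a vector is non-zero of weight $\nu$ exactly when $\ba$ is a decomposition of $\nu$, and then it spans $z^{s_{\ba}}V_\nu$. Hence $N=\bigoplus_\nu z^{d(\nu)}V_\nu[z]$.
\end{proof}

\subsection{}\label{crit} The next criterion gives the upper bound for both modules in Theorem~\ref{main}.

\begin{prop}
Let $L$ be a finite-dimensional graded $\lie g[t]$-module, generated by the image of a map $\phi:\bS\to L$ of graded $\lie a$-modules. Put $u_\nu=\phi(b_\nu)$. Suppose that for all $\nu\in\bR$ and all $\gamma\in R^+$ with $s_\gamma\ge1$,
\begin{equation}\label{C}
Y_\gamma^{a}u_\nu\in Y_\gamma^{a+1}\phi(\bS),\qquad\text{where }a=m_\gamma+1+(\nu,\gamma).
\end{equation}
Then $L$ has a filtration whose successive quotients are homomorphic images of the modules $\tau_{d(\nu)}\bD^\ell_{\lambda+\nu}$, one for each $\nu\in\bR$.
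\end{prop}

\begin{proof}
Suppose first that $\nu\in W\varpi_i\setminus\bR$. Choose $\alpha\in R^+$ with $(\lambda,\alpha)=s_\alpha\ell$ and $(\nu,\alpha)=-1$. Both $y_\alpha$ and $x^+_\alpha\otimes t^{-s_\alpha}$ have energy zero. If $f\in N$ has weight $\nu$, then $f'=(x^+_\alpha\otimes t^{-s_\alpha})f$ lies in $N$ by Lemma~\ref{lattice}(1), and $y_\alpha f'=f$ by \eqref{minus}. So $b_\nu$ is a multiple of $y_\alpha b_{\nu+\alpha}$. Repeating this step, which raises the weight, we find $\nu'\in\bR$ such that $b_\nu\in\bU(\lie a)b_{\nu'}$ and the two vectors have the same energy.

List the elements $\nu_1,\dots,\nu_p$ of $\bR$ so that the energies of the $b_{\nu_j}$ weakly decrease, and put $L_j=\sum_{r\le j}\bU u_{\nu_r}$. By the first paragraph, $L_p=L$ and
\begin{equation}\label{higher}
\phi(b')\in L_{j-1}\quad\text{whenever $b'\in\bS$ has larger energy than }b_{\nu_j}.
\end{equation}
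Fix $\nu=\nu_j$ and let $\bar u$ be the class of $u_\nu$ in $L_j/L_{j-1}$. It has weight $\mu=\lambda+\nu$ and degree $d(\nu)$. We check that it satisfies the defining relations of $\bD^\ell_\mu$ in Theorem~\ref{pres}, sorting them by the energy of the operator.

\emph{Positive energy.} Such elements of $\lie g[t]$ lie in $\lie a$, and they kill $\bar u$ by \eqref{higher}.

\emph{Energy zero.} Apart from $\lie h$, these elements are the $x^+_\gamma$ with $(\lambda,\gamma)=0$ and the $y_\gamma$ with $(\lambda,\gamma)=s_\gamma\ell$. In both cases $(\nu,\gamma)\ge0$, since $\nu\in\bR$. The required relations are $x^+_\gamma\bar u=0$ and $y_\gamma^{(\nu,\gamma)+1}\bar u=0$. They hold already for $b_\nu$, because neither $\nu+\gamma$ nor $\nu-((\nu,\gamma)+1)\gamma$ is a weight of $V$.

\emph{Negative energy.} These elements are the $x^-_\gamma\otimes t^k$ with $0\le k<s_\gamma$. If $k\le s_\gamma-2$, then $(\mu,\gamma)-k\ell\ge\ell+m_\gamma-1\ge\ell$, so there is nothing to check. For $k=s_\gamma-1$ the relation is $Y_\gamma^a\bar u=0$. Taking homogeneous components in \eqref{C} gives $Y_\gamma^au_\nu=Y_\gamma^{a+1}\phi(b')$, where $b'$ is zero or has energy larger than that of $b_\nu$ by $m_\gamma$. Now apply \eqref{higher}.
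\end{proof}

\section{Fusion product with fundamental modules}\label{s6}

\subsection{}\label{rees} Let $\bG=\bU(v\otimes v_i)\subset\bD^\ell_\lambda\otimes V[z]$. It contains $\bU(\lie a)(v\otimes v_i)=v\otimes N$, and in particular $z\bG\subset\bG$. Put $\bF=\bG/z\bG$.

\begin{lem}
For all $z_1\ne z_2$, the graded modules $\bD^\ell_\lambda*V$ and $\bF$ are isomorphic.
\end{lem}

\begin{proof}
The substitution $t\mapsto t-z_1$ preserves the degree filtration of $\bU$ and induces the identity on the associated graded algebra. So we may assume $z_1=0\ne z_2$. Setting $z=z_2$ defines a $\lie g[t]$-map $\bD^\ell_\lambda\otimes V[z]\to\bD^\ell_\lambda\otimes V_{z_2}$, which is injective in each degree. It sends $\bG[k]$ onto $\bU_k(v\otimes v_i)$, and the subspace $z\bG[k-1]$ onto $\bU_{k-1}(v\otimes v_i)$. Thus the spaces $\bU_k(v\otimes v_i)$ increase with $k$. They are therefore the steps of the fusion filtration, and the induced map $\bF\to\bD^\ell_\lambda*V$ is an isomorphism.
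\end{proof}

\subsection{}\label{part1} We prove Theorem~\ref{main}(1). The inclusion $v\otimes N\subset\bG$ induces an $\lie a$-map $\bS\to\bF$ whose image generates $\bF$. To verify \eqref{C}, write $Y=Y_\gamma$ and $m=m_\gamma$. We have $Y^{m+1}v=0$, and $Y^2$ kills $V[z]$. Hence for all $f\in V[z]$,
\begin{equation}\label{key}
Y^{m+2}(v\otimes f)=0,\qquad Y^{m+1}(v\otimes f)=(m+1)\,Y^m(v\otimes Yf).
\end{equation}
Let $f\in N$ have weight $\nu$. If $(\nu,\gamma)=1$, the first identity gives \eqref{C}. If $(\nu,\gamma)=0$, then $Yf=0$ and the second identity gives \eqref{C}. If $(\nu,\gamma)=-1$, then $f=Yf'$ with $f'=(x^+_\gamma\otimes t^{1-s_\gamma})f$. This vector lies in $N$ by Lemma~\ref{lattice}(1), and the second identity applied to $f'$ gives \eqref{C}.

By Proposition~\ref{crit}, $\bF$ is filtered by images of the $\tau_{d(\nu)}\bD^\ell_{\lambda+\nu}$. By Lemma~\ref{rees} and Proposition~\ref{char},
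\begin{equation}\label{dim}
\dim\bF=\sum_{\nu\in\bR}\dim\bD^\ell_{\lambda+\nu}.
\end{equation}
So none of these images is a proper quotient.\qed

\subsection{}\label{maps} For part (2) we need two maps.

\begin{lem}
There is a map $\phi:\bS\to\bM$ of graded $\lie a$-modules with $\phi(b)=u$, and there is a surjection $\bM\to\bF$ of graded $\lie g[t]$-modules.
\end{lem}

\begin{proof}
Let $\bS'$ be the cyclic $\lie a$-module defined by \eqref{hw} for $\mu=\lambda+\varpi_i$, by \eqref{M1}, and by the first relation of \eqref{M2}. It maps to $\bM$. It also maps onto $\bS$. Indeed, antisymmetry of the wedge product gives
\begin{equation}\label{wedge}
X_{\ba}v_i=\sgn(\kappa)\,z^{s_{\ba}-s_{\kappa(\ba)}}X_{\kappa(\ba)}v_i,
\end{equation}
so $b$ satisfies \eqref{M1}, and the other relations are clear.

Acting with $\lie h\otimes t$ shows that $x^-_\gamma\otimes t^k$ kills the generator of $\bS'$ for all $k\ge s_\gamma+(\varpi_i,\gamma)$. By the PBW theorem, $\bS'$ is spanned by the images of the $X_{\ba}$. If two entries of $\ba$ are not orthogonal, they have the same first or the same second index. The corresponding transposition then fixes $X_{\ba}$, so its image is zero by \eqref{M1}. The remaining tuples are decompositions, and by \eqref{M1} those of a given $\nu$ contribute at most one dimension. Hence $\dim\bS'\le\dim V=\dim\bS$. So $\bS'\cong\bS$, which gives $\phi$.

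The generator of $\bF$ is the image of $b$, so it satisfies the relations of $\bS'$. Since $s_\gamma\le(\lambda,\gamma)$, Theorem~\ref{pres} shows that $\bF$ is a quotient of $\bD^1_{\lambda+\varpi_i}$. The remaining relations are instances of \eqref{key}:
\begin{itemize}
\item For the second relation of \eqref{M2}, take $f=v_i$.
\item For \eqref{M3} with $(\alpha,\gamma)=1$, take $f=y_\alpha v_i$. Then $Yf=0$.
\item For \eqref{M3} with $\alpha=\gamma$, take $f=zv_i$. Then $Yf=y_\gamma v_i$ and $v\otimes f\in z\bG$.
\item For \eqref{M4}, take $f=y_\eta v_i$. Then $Yf=-y_\alpha y_\beta v_i$ by \eqref{wedge}.\qedhere
\end{itemize}
\end{proof}

\subsection{} We prove Theorem~\ref{main}(2). It suffices to verify \eqref{C} for $\phi:\bS\to\bM$. Proposition~\ref{crit} and \eqref{dim} then give $\dim\bM\le\dim\bF$, so the surjection of Lemma~\ref{maps} is an isomorphism.

Let $\nu\in\bR$, and write $Y=Y_\gamma$ and $m=m_\gamma$. Every root $\alpha$ in a decomposition of $\nu$ has $(\nu,\alpha)=-1$, so it lies in $R^+_{\lambda,i}$. Write $u_\nu=X_{\ba}u=X'Xu$, where $X'$ collects the factors whose roots are orthogonal to $\gamma$. Since $X'$ commutes with $Y$ and preserves $\phi(\bS)$, we only need
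$$Y^aXu\in Y^{a+1}\phi(\bS).$$
Each $\epsilon_j$ occurs in at most one root of $\ba$, so $X$ has at most two factors.

\emph{Case 1: $\gamma\in R_i^+$.} If $X=1$ or $X=y_\alpha$, then $Y^aXu=0$ is \eqref{M2} or \eqref{M3}. If $X=y_\alpha y_\beta$, then $a=m$. Replacing $\alpha,\beta$ by $\gamma$ and $\eta=\alpha+\beta-\gamma$ gives another decomposition of $\nu$, so $s_\alpha+s_\beta\le s_\gamma+s_\eta$ by minimality. If the inequality is strict, use \eqref{M4}. Otherwise $Y^mXu=-y_\eta Y^my_\gamma u=0$ by \eqref{M1} and \eqref{M3}.

\emph{Case 2: $\gamma\notin R_i^+$.} Now $X$ is one of $1$, $y_\beta$, $y_\alpha$, $y_\alpha y_\beta$, where $(\alpha,\gamma)=1$ and $(\beta,\gamma)=-1$. The corresponding values of $a$ are $m+1$, $m+2$, $m$, $m+1$. Put $\partial=\operatorname{ad}Y$. We use
$$Y^{m+1}u=0,\qquad \partial^2(\lie n^-[t])=0,\qquad Y^rZ=\sum_j\binom rj(\partial^jZ)Y^{r-j}\quad(Z\in\bU).$$
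These give $Y^aXu=0$ for $X=1$ and $X=y_\beta$.

For the other two, let $y'=\pm x^-_{\alpha-\gamma}\otimes t^{s_\alpha-s_\gamma+1}$, with the sign chosen so that $\partial y'=y_\alpha$. Here $\alpha-\gamma\in R_i^+$ and $y'$ has positive energy, so $y'\in\lie a$. The case $X=y_\alpha$ follows from
\begin{equation}\label{one}
(m+1)Y^my_\alpha u=Y^{m+1}y'u.
\end{equation}
Finally, $\varpi_i-(\alpha-\gamma)-\beta$ pairs with $\gamma$ to $2$, so it is not a weight of $V$. Thus $y'y_\beta u=\phi(y'y_\beta b)=0$, and
\begin{equation}\label{two}
0=Y^{m+2}y'y_\beta u=(m+2)(m+1)\,y_\alpha(\partial y_\beta)Y^mu=(m+2)\,Y^{m+1}y_\alpha y_\beta u.
\end{equation}
This completes the proof of Theorem~\ref{main}.\qed

\section{Appendix}\label{s7}

\subsection{}\label{compare} In this section, (4.1)--(4.5) denote the relations printed in \cite{KR}, and $\mathbf M'$ is the quotient of $\bD^1_{\lambda+\varpi_i}$ that they define. Our list makes three repairs.
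\begin{enumerate}
\item[(a)] Relation \eqref{M3} includes the case $\alpha=\gamma$. In \cite[Section 6.1]{KR} this case is stated to be a consequence of the other relations.
\item[(b)] Relation \eqref{M1} is imposed for roots in $R_i^+$. Relations (4.1) and (4.3) are imposed only for roots in $R^+_{\lambda,i}$.
\item[(c)] Relation \eqref{M4} has a second term, which is absent from (4.5).
\end{enumerate}
The other differences do not change the module, as we now check.

For $\gamma\in R_i^+$, relation (4.5) assumes $\gamma-\alpha,\gamma-\beta\in R^+$, and \eqref{M4} may be restricted in the same way. Indeed, suppose $\zeta=\alpha-\gamma=\eta-\beta\in R^+$. The numbers $s_\alpha-s_\gamma<s_\eta-s_\beta$ must be $s_\zeta-1$ and $s_\zeta$. Since $y_\zeta u=0$, applying $y_\zeta$ to $Y_\gamma^{m_\gamma+1}y_\beta u=0$ gives \eqref{M4}.

The printed relations that we omitted hold in $\bM\cong\bF$. Relation (4.3) and the last relation of (4.2) follow from \eqref{M1} and \eqref{M2}. For $\gamma\notin R_i^+$, the side condition in (4.4) and (4.5) means $s_\alpha=s_{\alpha-\gamma}+s_\gamma$. Then $y'u=0$, so (4.4) follows from \eqref{one}, and (4.5) follows from \eqref{two} for the pair $(\beta,\alpha-\gamma)$. There remains (4.5) for $\gamma\in R_i^+$, outside the situation of \eqref{M4}. There $y_\alpha y_\beta u$ is $0$ or $-y_\gamma y_\eta u$ by \eqref{M1}, and $Y_\gamma^{m_\gamma}y_\gamma u=0$ by \eqref{key} with $f=zv_i$.

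\subsection{} In both $\mathbf M'$ and $\bF$, the generator spans the weight space of $\lambda+\varpi_i$. So the two modules are isomorphic only if their generators satisfy the same relations. We give one counterexample for each repair. All claims of vanishing or non-vanishing inside a Demazure module come from Theorem~\ref{pres}.

\smallskip
(a) Let $n=1$, $\ell=3$ and $\lambda=7\varpi_1$, and write $f_k=x^-_{\alpha_1}\otimes t^k$. The only printed relation of degree less than $6$ is $f_4u=0$. Take the submodule of
$$\bD^1_{4\varpi_1}\otimes\bD^1_{3\varpi_1}\otimes\bD^1_{\varpi_1}$$
generated by the product $v'\otimes v''\otimes v'''$ of the generators, and divide by its part of degree at least $6$. The result is a quotient of $\mathbf M'$. In it, $f_2f_3u$ has the non-zero component $f_3v'\otimes f_2v''\otimes v'''$. But $f_2f_3u=0$ in $\bF$, by \eqref{M3}.

\smallskip
(b) Let $n=2$, $i=1$, $\ell=3$ and $\lambda=2\varpi_1+4\varpi_2$, so that $R^+_{\lambda,1}=\{\alpha_1\}$. The printed relations of degree less than $4$ say that $u$ is killed by
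$$(x^-_{\alpha_1})^4,\qquad x^-_\theta\otimes t^3,\qquad x^-_{\alpha_j}\otimes t^2,\qquad(x^-_{\alpha_j}\otimes t)^2\qquad(j=1,2).$$
They hold for the product of the generators in
$$\bD^1_{2\varpi_1}\otimes\bD^1_{\varpi_1+2\varpi_2}\otimes\bD^2_{2\varpi_2}.$$
Truncating in degrees at least $4$, as in (a), gives a quotient of $\mathbf M'$ in which
$$y_{\alpha_1}y_\theta u=(x^-_{\alpha_1}\otimes t)v'\otimes(x^-_\theta\otimes t^2)v''\otimes v'''\ne0.$$
But $y_{\alpha_1}y_\theta u=0$ in $\bF$, by \eqref{M1}.

\smallskip
(c) Let $n=3$, $i=2$, $\ell=4$ and $\lambda=2\varpi_1+\varpi_2+2\varpi_3$, so that $\bR=W\varpi_2$. Take $\alpha=\alpha_{1,2}$, $\beta=\alpha_{2,3}$, $\gamma=\theta$ and $\eta=\alpha_2$. Then $s_\alpha=s_\beta=s_\eta=1$, $s_\gamma=2$ and $m_\gamma=1$. By Section~\ref{part1}, the vector $y_\eta u\in\bF$ represents the generator of the subquotient $\tau_1\bD^4_{3\varpi_1+3\varpi_3}$. This generator is not killed by $Y_\gamma^2=(x^-_\theta\otimes t)^2$. So \eqref{M4} gives $Y_\gamma y_\alpha y_\beta u\ne0$ in $\bF$, whereas (4.5) sets this vector to zero.

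\subsection{} The recursion in \cite[Theorem 4(3)]{KR} is ours without the term $\mathbf B^{1\to\ell}_{\lambda+\varpi_i,i}$. Let $n=2$ and $\ell=3$, and let $c(\mu)$ be the coefficient of the monomial $x_2$ in $\mathbf A^{1\to3}_\mu$. Applied to $(\lambda,i)=(0,1)$, $(0,2)$ and $(\varpi_2,1)$, that recursion would give
$$c(\varpi_1)=c(0)=c(\varpi_2)=c(\varpi_1+\varpi_2).$$
However, $\ch\bD^1_{k\varpi_2}=(\ch V(\varpi_2))^k$, and $\bD^3_\mu=V(\mu)$ whenever $(\mu,\theta)\le3$. Hence
$$c(\varpi_1)=[\bD^1_{2\varpi_2}:\bD^3_{\varpi_1}]=1,\qquad c(\varpi_1+\varpi_2)=[\bD^1_{3\varpi_2}:\bD^3_{\varpi_1+\varpi_2}]=2.$$
So the boundary term cannot be dropped, whatever values one assigns to multiplicities indexed by non-dominant weights.

\end{document}
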